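\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\st}{\operatorname{st}}
\newcommand{\lp}{\operatorname{lp}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\price}{\operatorname{price}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cZ}{\mathcal{Z}}

\title{Linear Programs with Integrality Gap $1+\eps$\\
for Steiner Tree in Minor-Free Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
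\maketitle

\begin{abstract}
Steiner tree has a polynomial-time approximation scheme in planar graphs, but
the guarantees known for its linear programming relaxations are constants
bounded away from~$1$. We show that linear programs can match the approximation
scheme. For every $\eps>0$, the Steiner tree polyhedron of a $K_h$-minor-free
graph has a $(1+\eps)$-approximate extended formulation of polynomial size. The
formulation does not depend on the edge lengths. It only requires that the
fractional solution dominate a distribution of trees on each set of $k$
terminals, where $k=h^6\cdot 2^{\tilde O(1/\eps)}$.

We also determine how fast these relaxations converge. For every fixed
$h\geq 39$, their worst-case integrality gap on $K_h$-minor-free graphs is
$1+(\log k)^{-1+o(1)}$. The upper bound comes from a packing of edge-disjoint
subinstances with $k$ terminals each, which we build with a metric version of
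the Alon--Seymour--Thomas separator theorem. As consequences we obtain a
local-to-global theorem for fractional Steiner tree packing and an approximation
scheme that is truthful in expectation.
\end{abstract}

\section{Introduction}

Lower bounds for network design problems usually come from \emph{linear
programming relaxations}. The quality of a relaxation is measured by its
\emph{integrality gap}, the largest ratio between the optimum and the value of
the linear program. Few problems have received more attention in this respect
than \emph{Steiner tree}: given a graph $G=(V,E)$ with edge lengths $\ell\geq0$
and terminals $K\subseteq V$, find a shortest tree containing $K$. Goemans and
Myung~\cite{GM93} give a catalog of the classical relaxations. The undirected
cut relaxation has gap $2$~\cite{AKR95,GW95}, already on cycles. The bidirected
cut relaxation was only recently shown to have gap below $2$~\cite{BGT24,PT26},
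and it is inexact on a planar graph with seven vertices. The hypergraphic
relaxation has gap at most $\ln 4$~\cite{BGRS13,GORZ12}.

In general graphs the problem is APX-hard~\cite{CC08}, so no efficiently
solvable relaxation has gap arbitrarily close to $1$ unless
$\mathrm{P}=\mathrm{NP}$. This obstacle disappears in planar graphs, where
Borradaile, Klein, and Mathieu~\cite{BKM09} gave a polynomial-time approximation
scheme (PTAS). For minor-free graphs, Cohen-Addad~\cite{Coh22} gave a
quasi-polynomial scheme and Le~\cite{Le26} recently gave a randomized PTAS. These
algorithms choose a decomposition after reading the edge lengths, whereas a
relaxation is a single polyhedron that has to serve all lengths. To our
knowledge, the following question has remained open.

\begin{question}\label{q:main}
For every $\eps>0$, does Steiner tree in planar graphs have a linear programming
relaxation of polynomial size, independent of the edge lengths, with integrality
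gap at most $1+\eps$?
\end{question}

We answer Question~\ref{q:main} affirmatively, for all graphs excluding a fixed
minor. For $R\subseteq K$, an \emph{$R$-tree} is a subtree of $G$ containing $R$,
and $\st_\ell(R)$ is the minimum length of an $R$-tree. Define the \emph{Steiner
tree polyhedron} and the \emph{$k$-terminal relaxation} by
\[
 P(G,R)=\operatorname{conv}\{\chi^T: T\text{ is an $R$-tree}\}
        +\mathbb{R}^E_{\geq0},
 \qquad
 Q_k(G,K)=\bigcap_{R\subseteq K,\ 1\leq|R|\leq k}P(G,R),
\]
and let $\lp_k(\ell)=\min\{\ell\cdot x: x\in Q_k(G,K)\}$. The polyhedron $Q_2$ is
the undirected cut relaxation, and $Q_{|K|}=P(G,K)$. Strengthening a relaxation
through small subinstances is a familiar idea. It underlies the local cuts used
in computations on the traveling salesman problem~\cite{ABCC01} and on Steiner
tree~\cite{APV03}; see also~\cite{Car04,FV20}. We prove a worst-case guarantee
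for it.

\begin{theorem}\label{thm:main}
Let $h\geq4$ and $\eps\in(0,1)$. Put $M=\lceil 60/\eps\rceil$ and
$k=576\,h^6M^{2M}$. For every connected $n$-vertex $K_h$-minor-free graph $G$ and
every terminal set $K$,
\[
 (1+\eps)\cdot Q_k(G,K)\ \subseteq\ P(G,K)\ \subseteq\ Q_k(G,K),
\]
and $Q_k(G,K)$ is the projection of an explicit linear program of size
$n^{O(k)}$. Given lengths $\ell\geq0$, a $K$-tree of length at most
$(1+\eps)\lp_k(\ell)$ can be found in $3^k$ times polynomial time.
\end{theorem}

For fixed $h$, the gap of $Q_k$ is therefore $1+O(\log\log k/\log k)$. This rate
is optimal up to factors of $\log\log k$, even for bounded treewidth.

\begin{theorem}\label{thm:lower}
For every $k\geq4$ there is an instance on a graph of treewidth at most $37$, and
hence on a $K_{39}$-minor-free graph, with
\[
 \st_\ell(K)\geq\Bigl(1+\Omega\Bigl(\frac1{\log k\,\log\log k}\Bigr)\Bigr)
 \lp_k(\ell).
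\]
\end{theorem}

These theorems can be compared with a theorem of Borchers and Du~\cite{BD97}.
They showed that trees assembled from $k$-terminal components approximate the
optimum \emph{from above} within $1+1/\lfloor\log_2k\rfloor$. In minor-free
graphs, $k$-terminal subinstances also approximate it \emph{from below}, at
almost the same rate. In general graphs they do not improve on the factor $2$
(Remark~\ref{rem:clique}).

In Section~\ref{sec:app} we give three applications of Theorem~\ref{thm:main}: a
relaxation for Steiner tree in the Euclidean plane, a local-to-global theorem for
fractional tree packing, and a truthful mechanism.

\paragraph{A brief overview of moat packing.}
The classical lower bound~\cite{AKR95,GW95} grows balls around all terminals at
unit speed and merges balls when they touch. Each resulting cluster sweeps out a
\emph{moat}. The moats are disjoint and every Steiner tree crosses all of them,
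so their total width is a lower bound. The bound loses a factor of $2$ because it
considers one cluster at a time. It records that a cluster must reach the outside
of its moat, but not that neighboring clusters must reach each other.

\paragraph{Our ideas.}
We replace a moat by a region containing up to $k$ clusters, and we credit the
region with the exact cost of connecting them. This takes two steps.

First, we cut the graph into \emph{bands} according to the distance from the
terminals. A band consists of the points at distance between $a$ and $b$, where
$b/a$ is a large constant. We choose the boundaries by shifting in the style of
Baker~\cite{Bak94}, so that little of the terminals' minimum spanning tree has a
length scale close to a boundary. The bands can then be solved separately, and
edges of the spanning tree glue the solutions together.

Second, we cut each band into regions. Suppose that it contains $N$ clusters. We
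buy trees of total length $O_h(bN/\sqrt k)$ whose removal leaves groups of at most
$k$ clusters, far from each other. Paying for a separator goes back to the
approximation schemes for planar TSP~\cite{AGKKW98}. Balanced cuts made of few
pieces of small diameter appear in~\cite{CLPP23,BLPP26}. Our version adapts the
branch-set argument of Alon, Seymour, and Thomas~\cite{AST90}, with ball growing
as in Plotkin, Rao, and Smith~\cite{PRS94}. The proof uses neither spanners nor
the graph minor structure theorem.

For Theorem~\ref{thm:lower}, we build a formula that is satisfiable on small sets
of clauses but expensive to repair. We then substitute parities for its
variables, a standard device in proof complexity~\cite{Ben09}. After the
substitution, all the local solutions induce the same fractional point.

Theorem~\ref{thm:lower} concerns the relaxations $Q_k$ only, and its instances
need not be planar. We do not know whether another formulation achieves size
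$n^{\mathrm{poly}(1/\eps)}$.

\section{Technical Overview}

We now define the two objects used in the upper bound and derive
Theorem~\ref{thm:main} from two statements about them. The first object is the
certificate that replaces moats.

\begin{definition}[$k$-Packing]
A \emph{$k$-packing} for $(G,K,\ell)$ is a finite list of pairs $(\ell_j,R_j)$,
where $\ell_j\in\mathbb{R}^E_{\geq0}$, $R_j\subseteq K$, $1\leq|R_j|\leq k$, and
$\sum_j\ell_j\leq\ell$. Its \emph{value} is $\sum_j\st_{\ell_j}(R_j)$.
\end{definition}

\begin{observation}\label{obs:dual}
Every $k$-packing has value at most $\lp_k(\ell)$.
\end{observation}
\begin{proof}
If $x\in Q_k(G,K)$, then $x\in P(G,R_j)$ for every $j$. Hence
$\ell\cdot x\geq\sum_j\ell_j\cdot x\geq\sum_j\st_{\ell_j}(R_j)$.
\end{proof}

The second object separates terminals at a given distance scale.

\begin{definition}[$(k,\rho)$-Division]
Let $J$ be a graph with positive edge lengths $\ell$, let $X\subseteq V(J)$, and
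let $\rho>0$. A \emph{$(k,\rho)$-division of $X$} consists of
\begin{itemize}
\item a family $\cZ$ of subtrees of $J$, which may overlap and may be single
      vertices, whose vertex sets have union $Z$; and
\item a partition of $X\setminus Z$ into \emph{groups} of size at most $k$, such
      that vertices in different groups are at distance more than $\rho$ in
      $J-Z$.
\end{itemize}
Its \emph{price} is $\price(\cZ)=\sum_{T\in\cZ}\bigl(1+\ell(T)/\rho\bigr)$.
\end{definition}

Minor-free graphs have cheap divisions.

\begin{theorem}\label{thm:division}
Let $h\geq4$ and $k\geq1$, and let $J$ be a $K_h$-minor-free graph whose edges
have length at most $\rho$. Every $X\subseteq V(J)$ has a $(k,\rho)$-division of
price at most $6h^3|X|/\sqrt k$, which can be found in polynomial time.
\end{theorem}

Cheap divisions in turn give nearly optimal packings.

\begin{theorem}\label{thm:packing}
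Let $M\geq60$ be an integer, $\Gamma=M^M$, and $k\geq2\Gamma$. Let $\cG$ be a
graph class closed under minors and subdivisions. Suppose that for every
$J\in\cG$ with positive edge lengths at most $\rho$, every $X\subseteq V(J)$ has a
$(k,\rho)$-division of price at most $|X|/(4\Gamma)$. Then every instance on a
connected graph in $\cG$ has a $k$-packing, of value $S$, and a $K$-tree of length
at most $(1+60/M)S$. If the divisions can be found in polynomial time, then the
packing and the tree can be found in $3^k$ times polynomial time.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $h\geq4$, the class of $K_h$-minor-free graphs is closed under minors and
subdivisions. Since $k=(24h^3\Gamma)^2$, Theorem~\ref{thm:division} gives
divisions of price at most $|X|/(4\Gamma)$. By Theorem~\ref{thm:packing} and
Observation~\ref{obs:dual}, for every $\ell\geq0$ we obtain a $K$-tree of length
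at most $(1+\eps)\lp_k(\ell)$.

Suppose that $x\in Q_k(G,K)$ and $(1+\eps)x\notin P(G,K)$. The polyhedron $P(G,K)$
is closed upwards, so a separating hyperplane gives $\ell\geq0$ with
$(1+\eps)\,\ell\cdot x<\st_\ell(K)$. This contradicts the previous paragraph. The
second inclusion holds because a $K$-tree is an $R$-tree for every $R\subseteq K$.
The size bound is Lemma~\ref{lem:compact} below.
\end{proof}

\section{Preliminaries}

Graphs are finite and undirected. Parallel edges may arise from contractions. For
an edge set or subgraph $F$, we write $\ell(F)$ for its total length. Two disjoint
vertex sets are \emph{adjacent} if an edge joins them. A graph has a $K_h$ minor
exactly when it has $h$ disjoint, connected, pairwise adjacent vertex sets. In
algorithmic statements the lengths are rational.

We use two classical facts. A minimum spanning tree of $K$ under shortest-path
distances has length at most $2\st_\ell(K)$. An optimal $R$-tree can be computed
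in $3^{|R|}$ times polynomial time~\cite{DW71}.

\begin{lemma}\label{lem:compact}
For every connected simple $n$-vertex graph $G$, the polyhedron $Q_k(G,K)$ is the
projection of an explicit linear program of size $n^{O(k)}$.
\end{lemma}
\begin{proof}
We may assume $k\leq n$. It suffices to describe $P(G,R)$ for each of the
$n^{O(k)}$ sets $R$. A \emph{skeleton} is a tree $\sigma$ with
$R\subseteq V(\sigma)\subseteq V$ and $|V(\sigma)|\leq2|R|$, whose edges are
arbitrary pairs of vertices. There are $n^{O(k)}$ skeletons. Introduce variables
$z_\sigma\geq0$ with $\sum_\sigma z_\sigma=1$. For each edge $uv$ of each
$\sigma$, introduce a $u$--$v$ flow in $G$ of value $z_\sigma$. Require that the
total of all these flows on an edge $e$, in both directions, be at most $x_e$.

Suppose that these constraints hold. Choose $\sigma$ with probability $z_\sigma$,
and choose a path for each of its edges from a path decomposition of the
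corresponding flow. The union of the paths contains an $R$-tree and uses each $e$
with probability at most $x_e$. Thus $x\in P(G,R)$. Conversely, an
inclusion-minimal $R$-tree has fewer than $|R|$ vertices of degree at least three.
Suppressing its degree-two vertices outside $R$ gives a skeleton, so its incidence
vector satisfies the constraints. So does every point of $P(G,R)$, by convexity
and monotonicity.
\end{proof}

\section{The Packing Framework: Proof of Theorem~\ref{thm:packing}}

Packings and trees lift through the contraction of zero-length edges, so we assume
that $\ell>0$ and $|K|\geq2$. We may also subdivide edges: a packing of the
subdivided graph gives one of the same value in $G$, by summing each $\ell_j$ over
the pieces of an edge.

Put $\eta=1/M$ and $\OPT=\st_\ell(K)$. Let $T^*$ be a minimum spanning tree of $K$
under shortest-path distances. We call its edges \emph{links}. Each link stands for
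a shortest path in $G$, and $\ell(T^*)\leq2\,\OPT$.

\subsection{Clusters and bands}

For an offset $o\in\{0,\dots,M-1\}$, define the \emph{thresholds}
$t_i=M^{o+iM}$ for $i\in\mathbb{Z}$. A link is \emph{critical} if its length lies
in $[t_i/M,\,Mt_i)$ for some $i$. Each link is critical for exactly two offsets.
We fix an offset for which the total length $c$ of the critical links satisfies
\begin{equation}\label{eq:critical}
 c\leq2\eta\,\ell(T^*)\leq4\eta\,\OPT.
\end{equation}
Choose $i_0<i_1$ so that every link has length in $(2t_{i_0},2t_{i_1}]$. Only the
thresholds $t_{i_0},\dots,t_{i_1}$ will be used.

The \emph{height} of a vertex $v$ is its distance $\varphi(v)$ from $K$. Along an
edge $uv$, the point at distance $s$ from $u$ has height
$\min\{\varphi(u)+s,\ \varphi(v)+\ell(uv)-s\}$. Subdivide each edge at its highest
point, if that point is interior, and then at every interior point whose height
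is a threshold. Afterwards, every edge $uv$ satisfies
\begin{equation}\label{eq:monotone}
 \ell(uv)=|\varphi(u)-\varphi(v)|,\quad
 \text{and no threshold lies strictly between $\varphi(u)$ and $\varphi(v)$.}
\end{equation}
For a threshold $t$, a \emph{$t$-cluster} is a component of the subgraph induced by
the vertices of height at most $t$.

\begin{observation}\label{obs:clusters}
Every vertex of a $t$-cluster is within distance $t$ of a terminal of that cluster.
Two terminals lie in the same $t$-cluster if and only if they are connected by
links of length at most $2t$.
\end{observation}
\begin{proof}
Heights decrease along a shortest path to $K$, which gives the first statement. A
path of length at most $2t$ between two terminals stays at height at most $t$.
Conversely, let $uv$ be an edge of a $t$-cluster. By~\eqref{eq:monotone}, a nearest
terminal to $u$ and a nearest terminal to $v$ are at distance at most
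$\varphi(u)+\ell(uv)+\varphi(v)\leq2t$. So two terminals share a $t$-cluster
exactly when they are joined by a sequence of terminals with consecutive distances
at most $2t$. As $T^*$ is a minimum spanning tree, the steps of such a sequence can
be taken to be links.
\end{proof}

Fix $i$ with $i_0\leq i<i_1$, and write $a=t_i$ and $b=t_{i+1}=\Gamma a$. Let $L_i$
be the set of links with length in $(2a,2b]$, and let $c_i$ be the total length of
the critical links in $L_i$. If $L_i$ is empty, we skip this index.

Take the union of the $b$-clusters that contain at least two $a$-clusters, and
contract each $a$-cluster in it to a vertex. The resulting graph $J\in\cG$ is the
\emph{$i$th band}. Let $X$ be its set of contracted vertices and $N=|X|$. The edges
of $J$ run between heights $a$ and $b$. Hence they have length at most $b$, and
different bands are edge-disjoint.

\begin{lemma}\label{lem:count}
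$aN\leq c_i+2\eta\,\ell(L_i)$.
\end{lemma}
\begin{proof}
By Observation~\ref{obs:clusters}, the links in $L_i$ form a forest on $X$ that
connects the vertices of $X$ within each component of $J$. This forest has no
isolated vertex, so $aN\leq 2a|L_i|$. A critical link in $L_i$ has length more than
$2a$. A noncritical link $e\in L_i$ has length at least $Ma$, so
$2a\leq2\eta\,\ell(e)$. Sum over $L_i$.
\end{proof}

\subsection{Constructing the packing}

Take a $(k,3b)$-division of $X$ in $J$ with trees $\cZ$, vertex union $Z$, and price
at most $N/(4\Gamma)$. While there are two groups of size at most $k/2$, merge
them. The result is still a division, and it has at most $2N/k+1$ groups. For each
group $Y$, define the following.
\begin{itemize}
\item $W_Y$ is the set of vertices at distance at most $b$ from $Y$ in $J-Z$.
\item $E_Y$ is the set of edges of $J$ with an endpoint in $W_Y$.
\item $\ell_Y\in\mathbb{R}^E_{\geq0}$ equals $\ell$ on $E_Y$ and is zero elsewhere.
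\item $R_Y$ contains one terminal from each $a$-cluster in $Y$.
\end{itemize}
If an edge belonged to $E_Y$ and $E_{Y'}$ for distinct groups, then $Y$ and $Y'$
would be at distance at most $3b$ in $J-Z$. So the sets $E_Y$ are disjoint, within
a band and across bands. The pairs $(\ell_Y,R_Y)$ from all bands therefore form a
$k$-packing. Let $S_i$ be the contribution of the $i$th band to its value, and let
$S=\sum_iS_i$.

Let $T_Y$ be an optimal $R_Y$-tree in $G$ for the lengths $\ell_Y$, and let
$F_Y=E(T_Y)\cap E_Y$. Then $\sum_Y\ell(F_Y)=S_i$. The edges $F_Y$ need not connect
$Y$, since $T_Y$ can travel for free outside $E_Y$. The next lemma shows that
leaving $E_Y$ is expensive unless it happens at $Z$.

\begin{lemma}\label{lem:escape}
Let $C$ be a component of $(V(J),F_Y)$ that meets $Y$. Then $C$ contains all of
$Y$, or $C$ meets $Z$, or $\ell(C)\geq b/2$.
\end{lemma}
\begin{proof}
Suppose that $C$ avoids $Z$, contains $y\in Y$, and misses $y'\in Y$. After all
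$a$-clusters are contracted, the image of $T_Y$ contains a path from $y$ to $y'$.
Some edge of this path is outside $E_Y$; let $uv$ be the first one. The subpath
$\pi$ from $y$ to $u$ lies in $C$, and hence in $J-Z$.

If $uv$ is an edge of $J$, then $u\notin W_Y$, so $\ell(\pi)>b$. Otherwise
$\varphi(v)>b$, and~\eqref{eq:monotone} gives $\varphi(u)=b$. The part of $\pi$
after its last contracted vertex then climbs from height $a$ to height $b$, so
$\ell(\pi)\geq b-a\geq b/2$.
\end{proof}

Let $H$ be the spanning subgraph of $J$ formed by all the sets $F_Y$ and all the
trees in $\cZ$. Let $g$ be the number of components of $H$ that meet $X$. At most
$|\cZ|$ of them meet $Z$. By Lemma~\ref{lem:escape}, each of the others contains a
whole group or contains length at least $b/2$ from $\bigcup_YF_Y$. Consequently,
\begin{equation}\label{eq:components}
 g-1\leq|\cZ|+\frac{2N}k+\frac{2S_i}b.
\end{equation}

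\subsection{Bounding the length of the tree}

We build a subgraph of $G$ by processing the bands in increasing order. The
invariant is that, before band $i$, the terminals within each $t_i$-cluster are
connected. It holds for $i=i_0$, when each cluster has one terminal. For $i=i_1$,
it says that all terminals are connected.

\begin{lemma}\label{lem:glue}
The invariant can be carried from $i$ to $i+1$ by adding edges of total length at
most $(1+2\eta)S_i+3aN+c_i$.
\end{lemma}
\begin{proof}
First add an inclusion-minimal subgraph $H'\subseteq H$ that connects the same
pairs of vertices of $X$ as $H$ does. Its length is at most $S_i+\ell(\cZ)$, where
$\ell(\cZ)=\sum_{T\in\cZ}\ell(T)$.

The graph $H'$ is a forest whose leaves lie in $X$. Hence the degrees in $H'$ of
the vertices of $X$ sum to at most $2N$. Each of these edge ends corresponds to a
vertex of an $a$-cluster in $G$. Join that vertex to a terminal of its cluster by a
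path of length at most $a$. This costs at most $2aN$. By the invariant, any two
$a$-clusters in the same component of $H$ now have all their terminals connected.

Finally, add a minimal set of links from $L_i$ that completes the connection
within each $b$-cluster. At most $g-1$ links are needed. The critical ones cost at
most $c_i$ in total. A noncritical link in $L_i$ has length at most $2b<Mb$, and
therefore less than $b/M=\eta b$. By~\eqref{eq:components}, the total added length
is at most
\[
 S_i+\ell(\cZ)+2aN+c_i+\eta b\Bigl(|\cZ|+\frac{2N}k+\frac{2S_i}b\Bigr).
\]
Here $\ell(\cZ)+\eta b|\cZ|\leq3b\price(\cZ)\leq 3aN/4$. Also
$2\eta bN/k\leq aN/4$, because $k\geq2\Gamma$. The bound follows.
\end{proof}

Sum Lemma~\ref{lem:glue} over the bands and apply Lemma~\ref{lem:count}. The sets
$L_i$ partition the links, so by~\eqref{eq:critical} the final subgraph contains a
$K$-tree $T$ with
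\[
 \ell(T)\leq(1+2\eta)S+4c+6\eta\,\ell(T^*)\leq(1+2\eta)S+28\eta\,\OPT.
\]
Since $\OPT\leq\ell(T)$ and $\eta\leq1/60$, we conclude that
\[
 \ell(T)\leq\frac{1+2\eta}{1-28\eta}\,S\leq(1+60\eta)S.
\]
The number of thresholds is polynomial in the input size, and so is the size of the
subdivided graph. Apart from the divisions and polynomial-time steps, we only
compute the trees $T_Y$, each on at most $k$ terminals. This proves
Theorem~\ref{thm:packing}.\qed

\section{Cheap Divisions: Proof of Theorem~\ref{thm:division}}

We first split $X$ once. As in~\cite{AST90}, we grow a clique minor next to the
component that holds most of $X$. A branch set will either be short enough to buy,
or have so few vertices of $X$ near it that we can buy those instead.

\begin{lemma}\label{lem:separator}
Let $J$ be as in Theorem~\ref{thm:division}, and let $X\subseteq V(J)$ have size
$N\geq1$. One can find in polynomial time a $((1-1/h)N,\rho)$-division of $X$ of
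price at most $3h^2\sqrt N$.
\end{lemma}
\begin{proof}
Put $m=\lceil\sqrt N\rceil$. Call a vertex set \emph{big} if it contains more than
$(1-1/h)N$ vertices of $X$. If no component of $J$ is big, use the components to
form the groups and take $\cZ=\varnothing$. Assume otherwise.

\medskip\noindent\textbf{States.}
A \emph{state} is a pair $(\cC,W)$ with the following properties.
\begin{itemize}
\item $\cC$ is a family of disjoint, connected, pairwise adjacent vertex sets.
\item $W$ is the vertex set of a big component of $J-\bigcup\cC$, and it is adjacent
      to every $C\in\cC$.
\item Every $C\in\cC$ is labeled \emph{short} or \emph{remote}. A short set has a
      spanning tree of length at most $hm\rho$. A remote set satisfies
      $|X_C|\leq N/m$, where
      \[
       X_C=\{x\in X\cap W: d_C(x)\leq\rho\}
      \]
      and $d_C(v)$ is the distance from $C$ to $v$ in $J[C\cup W]$.
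\end{itemize}
A state exists, with $\cC=\varnothing$. In every state $\cC\cup\{W\}$ forms a clique
minor, so $|\cC|\leq h-2$. Choose a state with $|W|$ minimum.

Put into $\cZ$ the spanning tree of each short set. For each remote set $C$, put
each vertex of $X_C$ into $\cZ$ as a one-vertex tree. We claim that
\begin{equation}\label{eq:stay}
 \text{a path in $J-Z$ of length at most $\rho$ that starts in $X\cap W$ stays in
 $W$.}
\end{equation}
Indeed, the first vertex of the path outside $W$ would belong to some $C\in\cC$. If
$C$ is short, that vertex is in $Z$. If $C$ is remote, the start of the path is in
$X_C\subseteq Z$. Property~\eqref{eq:stay} persists when $\cZ$ is enlarged.

\medskip\noindent\textbf{One more step.}
For $C\in\cC$, let $B_C=\{v\in W:d_C(v)\leq m\rho\}$. We define a nonempty set
$A\subseteq W$ and a new family $\cC'$.

\smallskip\noindent\emph{Case 1: some $B_C$ is not big.}
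Choose $j\in\{1,\dots,m\}$ such that the annulus
\[
 U=\{x\in X\cap W: j\rho<d_C(x)\leq(j+1)\rho\}
\]
has at most $N/m$ vertices. Let $A=\{v\in W:d_C(v)\leq j\rho\}$. This set is not
big. It is nonempty, since $C$ is adjacent to $W$ and edges have length at most
$\rho$. Obtain $\cC'$ by replacing $C$ with the connected set $C\cup A$, labeled
remote. Add the vertices of $U$ to $\cZ$. Note that every $x\in X\cap(W\setminus A)$
within distance $\rho$ of $C\cup A$ in $J[C\cup W]$ belongs to $U$.

\smallskip\noindent\emph{Case 2: every $B_C$ is big.}
Each of the at most $h-1$ sets $W$ and $B_C$ misses fewer than $N/h$ vertices of
$X$. Hence they have a common vertex $v$. For each $C\in\cC$, take a shortest path
from $v$ to $C$ in $J[C\cup W]$ and delete its last vertex. Let $A$ consist of $v$
and the vertices of these paths. Then $A$ is connected, is adjacent to every
$C\in\cC$, and has a spanning tree of length at most $hm\rho$. Obtain $\cC'$ by
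adding $A$ as a short set, and add its spanning tree to $\cZ$.

\smallskip
In both cases, no component of $J[W\setminus A]$ is big. Suppose that $W'$ were a
big one, and discard the sets of $\cC'$ that are not adjacent to $W'$. Then $W'$ is
a component of the graph left by deleting the remaining sets. All labels are valid
for $W'$: replacing $W$ by $W'$ only increases distances, and for the new remote
set in Case~1 we use $|U|\leq N/m$. This gives a state with $|W'|<|W|$, a
contradiction.

\medskip\noindent\textbf{The division.}
The groups are the nonempty intersections of $X\setminus Z$ with $V(J)\setminus W$,
with $A$, and with the components of $J[W\setminus A]$. None of them is big: the
first has fewer than $N/h$ vertices, and $A$ is either not big or contained in $Z$.

Suppose that a path of length at most $\rho$ in $J-Z$ joins two different groups.
At least one end is in $W$, so by~\eqref{eq:stay} the whole path is in $W$. It must
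then meet $A$ and have an end $x\in W\setminus A$. In Case~2 this is impossible,
because $A\subseteq Z$. In Case~1 it gives $x\in U\subseteq Z$, which is also
impossible.

Each set of $\cC$, and the last step, contributes at most
$\max\{1+hm,\,N/m\}\leq3h\sqrt N$ to the price. The total is at most $3h^2\sqrt N$.
Finally, an algorithm need not find a minimum state. It repeats the step above
while a big component $W'$ remains, and $W$ shrinks each time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:division}]
We recurse as in~\cite{LT80}. Start with the single group $X$. While some group $Y$
has more than $k$ vertices, apply Lemma~\ref{lem:separator} to $Y$ in $J$ and
replace $Y$ by the resulting groups. Let $\cZ$ collect the trees from all the calls,
and at the end remove $Z$ from the groups. Deleting further vertices only increases
distances, so we obtain a $(k,\rho)$-division.

Distribute the price of the call on $Y$ equally among the vertices of $Y$. Each
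receives at most $3h^2/\sqrt{|Y|}$. The groups in which a given vertex is charged
have size more than $k$, and each has at most $1-1/h$ times the size of the
previous one. The total charge to the vertex is therefore at most
\[
 \frac{3h^2}{\sqrt k}\sum_{s\geq0}(1-1/h)^{s/2}\leq\frac{6h^3}{\sqrt k}.\qedhere
\]
\end{proof}

\section{The Rate of Convergence: Proof of Theorem~\ref{thm:lower}}

Put $s=\lfloor\log_2k\rfloor+1$, so that $k<2^s$. Put $q=\lceil\log_2(2s)\rceil$,
$\Delta=2^q\geq2s$, and $D=sq=O(\log k\log\log k)$.

\subsection{A formula that is locally satisfiable}

Take a complete binary tree with leaves at level $0$ and root at level $D$. A node
$v$ at level $j$ has weight $w(v)=2^j$, so the total weight is $(D+1)2^D$. A node
is a \emph{gate} if its level is divisible by $q$. The \emph{inputs} of an internal
node are its descendants at the nearest gate level strictly below it. An internal
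gate has $\Delta$ inputs.

Every node $v$ owns two Boolean variables $A_v$ and $B_v$. For an internal node,
they are meant to say that at least one, and at least two, of its inputs $u$ have
$B_u$ true. Write $I_v=B_v$ if $v$ is a gate and $I_v=A_v$ otherwise. For each
internal node $v$ with children $u,u'$, the formula has the clauses
\[
 I_u\Rightarrow A_v,\qquad I_{u'}\Rightarrow A_v,\qquad
 I_u\wedge I_{u'}\Rightarrow B_v.
\]
If the children are not gates, it also has $B_u\Rightarrow B_v$ and
$B_{u'}\Rightarrow B_v$. Finally, it has the unit clause $B_v$ for each leaf $v$,
and the unit clause $\neg B_v$ for the root.

\begin{lemma}\label{lem:local}
Any $k$ clauses can be satisfied simultaneously.
\end{lemma}
\begin{proof}
Set $B_v$ true at exactly those leaves whose unit clause is among the $k$ clauses.
Going upwards, give $A_v$ and $B_v$ their intended meanings. All implications hold.
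A gate at level $iq$ with $B_v$ true has at least $2^i$ true leaves below it. Since
$k<2^s$, the clause at the root holds too.
\end{proof}

\begin{lemma}\label{lem:far}
Let $\cD$ be a set of nodes. If some assignment satisfies every clause that has no
variable owned by a node of $\cD$, then $w(\cD)\geq2^D/2$.
\end{lemma}
\begin{proof}
Call a gate $v$ \emph{sound} if $v\notin\cD$ and $B_v$ is true. We show by induction
that the subtree of an unsound gate $v$ at level $iq$ contains nodes of $\cD$ of
total weight at least $(\Delta-1)^i$. An unsound leaf belongs to $\cD$, which
settles $i=0$.

Let $i\geq1$. Call an input $u$ of $v$ \emph{blocked} if $\cD$ contains a node on
the path from $u$ to $v$ other than $u$. Suppose that two inputs are sound and
unblocked. The implications along their paths force $B$ to be true at their lowest
common ancestor, and from there up to $v$. Then $v$ is sound, a contradiction. So at
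least $\Delta-1$ inputs are blocked or unsound.

Consider the topmost nodes of $\cD$ that block inputs of $v$. The weight of each is
$\Delta^{i-1}$ times the number of inputs below it. By induction, each unblocked
unsound input has weight at least $(\Delta-1)^{i-1}$ from $\cD$ in its own subtree.
These contributions are disjoint and total at least $(\Delta-1)^i$.

The root is unsound, so
$w(\cD)\geq(\Delta-1)^s\geq\Delta^s(1-s/\Delta)\geq2^D/2$.
\end{proof}

\subsection{The Steiner tree instance}

Write each variable as the parity of three new \emph{bits}, owned by the same node.
For each clause, and each assignment to the bits of its variables that violates it,
create a \emph{constraint}: the disjunction of literals that forbids this
assignment. A clause has at most three variables, so it gives at most $64$
constraints. For each bit $\beta$, also create the constraint $\beta\vee\neg\beta$.

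The graph has a root terminal $r$, a terminal for each constraint, and a
nonterminal vertex for each literal. A literal owned by $v$ is joined to $r$ by an
edge of length $w(v)$. A constraint $t$ is joined to each of its literals by an edge
of length $\lambda(t)$, the largest weight of a node owning one of these literals.

For each internal node, form a bag from $r$ and the $36$ literals of the node and
its children. The neighbors of any constraint lie in one such bag. Attach to that
bag a copy of it that also contains the constraint. This gives a tree decomposition
of width $37$.

Let $\Lambda$ be the sum of $w(\text{owner of }\beta)$ over all bits $\beta$, plus
$\sum_t\lambda(t)$. Each node owns six bits and is the highest node of at most six
clauses. Hence
\begin{equation}\label{eq:Lambda}
 \Lambda\leq(6+6+6\cdot64)(D+1)2^D\leq400(D+1)2^D.
\end{equation}

\begin{lemma}\label{lem:fractional}
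$\lp_k(\ell)\leq\Lambda$.
\end{lemma}
\begin{proof}
Set $x_e=1/2$ on the edges at $r$, and $x_e=1/\deg(t)$ on the edges at each
constraint $t$. Then $\ell\cdot x=\Lambda$. Let $R$ be a set of at most $k$
terminals. We construct a random $R$-tree that uses each edge $e$ with probability
at most $x_e$.

By Lemma~\ref{lem:local}, some assignment of the variables satisfies all the clauses
that gave rise to constraints in $R$. Choose the bits uniformly at random subject to
this assignment. They are unbiased and pairwise independent. Join every true literal
to $r$. Every constraint $t\in R$ has a true literal, and it remains to select one so
that each neighbor of $t$ is selected with probability at most $1/\deg(t)$. For a
constraint $\beta\vee\neg\beta$, selecting the true literal does this.

Otherwise, the $p=\deg(t)$ literals of $t$ involve distinct bits. By the weighted
form of Hall's theorem, a suitable randomized selection exists provided that, for
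every set $L$ of $j$ literals of $t$,
\begin{equation}\label{eq:hall}
 \Pr[\text{all true literals of $t$ lie in $L$}]\leq j/p.
\end{equation}
This holds for $j=0$, since $t$ is satisfied, and trivially for $j=p$. For $0<j<p$,
let $\xi$ count the true literals of $t$ outside $L$. Pairwise independence gives
$\mathbb{E}\xi=(p-j)/2$ and $\operatorname{Var}\xi=(p-j)/4$. By the Cauchy--Schwarz
inequality,
\[
 \Pr[\xi=0]\leq\frac{\operatorname{Var}\xi}{\mathbb{E}\xi^2}
 =\frac1{1+p-j}\leq\frac jp,
\]
where the last step is equivalent to $(j-1)(p-j)\geq0$. This
proves~\eqref{eq:hall}. Joining each constraint in $R$ to its selected literal gives
the required tree.
\end{proof}

\begin{lemma}\label{lem:integral}
$\st_\ell(K)\geq\Lambda+2^D/2$.
\end{lemma}
\begin{proof}
Root an optimal $K$-tree at $r$. If the parent of a literal is a constraint $t$,
attach the literal to $r$ instead. By the choice of $\lambda(t)$, this does not
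increase the length. Now every literal in the tree is a child of $r$; call these
literals \emph{chosen}. Every constraint has a chosen literal as its parent. In
particular, every bit has a chosen literal. Let $\cD$ be the set of nodes owning a
bit with both literals chosen. The tree has length at least $\Lambda+w(\cD)$.

Set each bit so that one of its chosen literals is true. Suppose that a clause with
no variable owned by $\cD$ is violated. The constraint forbidding the current values
of its bits has only false literals. None of them is chosen, a contradiction.
Lemma~\ref{lem:far} now gives $w(\cD)\geq2^D/2$.
\end{proof}

By~\eqref{eq:Lambda} and Lemmas~\ref{lem:fractional} and~\ref{lem:integral}, the
gap is at least $1+1/(800(D+1))$. This proves Theorem~\ref{thm:lower}.\qed

\begin{remark}\label{rem:clique}
Excluding a minor is necessary in Theorem~\ref{thm:main}. Take a complete graph on
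$n>k$ vertices with unit lengths, in which every vertex is a terminal. Joining $R$
to a uniformly random vertex outside $R$ shows that the constant vector $1/(n-k)$
lies in $Q_k$. The gap is thus at least $2(1-k/n)$. Hence the gap of $Q_k$ on a
minor-closed class tends to $1$ as $k\to\infty$ if and only if the class excludes
some graph.
\end{remark}

\section{Applications}\label{sec:app}

Throughout this section, $k$ is the constant of Theorem~\ref{thm:main}.

\begin{corollary}[Euclidean plane]
Let $K\subseteq V$ be finite subsets of $\mathbb{R}^2$, let $G$ be the complete graph
on $V$ with Euclidean lengths $\ell$, and take $h=5$. Then the shortest Euclidean
Steiner tree of $K$ has length at most $(1+\eps)\lp_k(\ell)$.
\end{corollary}
\begin{proof}
Let $G'$ be the plane graph formed by all segments between points of $V$, with a
vertex at each crossing. Routing each edge of $G$ along its segment maps $Q_k(G,K)$
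into $Q_k(G',K)$ and preserves cost. Apply Theorem~\ref{thm:main} to $G'$, and note
that a $K$-tree in $G'$ is a Euclidean Steiner tree.
\end{proof}

If $V$ includes a sufficiently fine grid around $K$, then $\lp_k(\ell)$ is also at
most $1+\eps$ times the Euclidean optimum.

Next, give the edges capacities $u\geq0$. Let $\nu(R)$ be the maximum total weight of
a fractional packing of $R$-trees within these capacities. In network terms, it is
the rate at which routing can multicast within $R$. Knowing $\nu$ on all pairs
determines $\nu(K)$ only up to a factor of $2$, even on cycles. Sets of constant size
determine it almost exactly.

\begin{corollary}[Local-to-global packing]
If $G$ is $K_h$-minor-free and $\nu(R)\geq\nu_0>0$ for all $R\subseteq K$ with
$2\leq|R|\leq k$, then $\nu(K)\geq\nu_0/(1+\eps)$.
\end{corollary}
\begin{proof}
The inequality $\nu(R)\geq\nu_0$ says that $u/\nu_0\in P(G,R)$. So
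$u/\nu_0\in Q_k(G,K)$, and Theorem~\ref{thm:main} gives
$(1+\eps)u/\nu_0\in P(G,K)$.
\end{proof}

Finally, suppose that each edge belongs to a different agent, whose cost
$\ell_e\in\{0,\dots,B\}$ is private. Because $Q_k$ does not depend on the reported
costs, we can use the method of Lavi and Swamy~\cite{LS11}, with payments as
in~\cite{AT01}.

\begin{corollary}[Truthful approximation scheme]
For fixed $h$ and $\eps$, there is a randomized polynomial-time mechanism for
$K_h$-minor-free graphs that buys a set of edges connecting $K$, of expected cost at
most $(1+\eps)\st_\ell(K)$. Reporting the true cost maximizes each agent's expected
profit and makes it nonnegative.
\end{corollary}
\begin{proof}
Given reports $\ell$, compute an optimal $x(\ell)\in Q_k(G,K)$ by a fixed
deterministic algorithm, and put $y_e(\ell)=\min\{1,(1+\eps)x_e(\ell)\}$. Suppose
that two reports $\ell,\ell'$ differ only on $e$. Adding the two optimality
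inequalities gives $(\ell'_e-\ell_e)(x_e(\ell)-x_e(\ell'))\geq0$. So $y_e$ is
nonincreasing in the report of $e$.

We use the following theorem of Carr and Vempala~\cite{CV02}. Suppose that a
polynomial-time algorithm finds, for every nonnegative cost vector, an integral
solution within a factor $\alpha$ of a given relaxation. Then for every rational
point $x$ of the relaxation, one can compute in polynomial time a convex combination
of integral solutions that is dominated by $\alpha x$. With
Theorem~\ref{thm:main}, this lets us sample a $K$-tree that contains each $e$ with a
known probability at most $y_e(\ell)$. Add further edges at random so that each $e$
is bought with probability exactly $y_e(\ell)$. The expected cost is at most
$(1+\eps)\lp_k(\ell)$.

Fix the other reports, and write $y(z)$ for $y_e$ when $e$ reports $z$. Pay this
agent $z\,y(z)+\sum_{j=z+1}^By(j)$ in expectation, estimating the sum from one
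uniformly random index. With true cost $\ell_e$, the expected profit is
$(z-\ell_e)y(z)+\sum_{j=z+1}^By(j)$. Since $y$ is nonincreasing, this is maximized at
$z=\ell_e$, where it is nonnegative.
\end{proof}

\small
\begin{thebibliography}{AGKKW98}
\setlength{\itemsep}{0pt}

\bibitem[ABCC01]{ABCC01} D.~Applegate, R.~Bixby, V.~Chv\'atal, and W.~Cook.
TSP cuts which do not conform to the template paradigm. In \emph{Computational
Combinatorial Optimization}, 2001.

\bibitem[AGKKW98]{AGKKW98} S.~Arora, M.~Grigni, D.~Karger, P.~Klein, and
A.~Woloszyn. A polynomial-time approximation scheme for weighted planar graph TSP.
\emph{SODA}, 1998.

\bibitem[AKR95]{AKR95} A.~Agrawal, P.~Klein, and R.~Ravi. When trees collide: an
approximation algorithm for the generalized Steiner problem on networks.
\emph{SIAM J. Comput.} 24, 1995.

\bibitem[APV03]{APV03} E.~Althaus, T.~Polzin, and S.~Vahdati Daneshmand. Improving
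linear programming approaches for the Steiner tree problem. \emph{WEA}, 2003.

\bibitem[AST90]{AST90} N.~Alon, P.~Seymour, and R.~Thomas. A separator theorem for
nonplanar graphs. \emph{J. Amer. Math. Soc.} 3, 1990.

\bibitem[AT01]{AT01} A.~Archer and \'E.~Tardos. Truthful mechanisms for
one-parameter agents. \emph{FOCS}, 2001.

\bibitem[Bak94]{Bak94} B.~Baker. Approximation algorithms for NP-complete problems
on planar graphs. \emph{J. ACM} 41, 1994.

\bibitem[BD97]{BD97} A.~Borchers and D.-Z.~Du. The $k$-Steiner ratio in graphs.
\emph{SIAM J. Comput.} 26, 1997.

\bibitem[Ben09]{Ben09} E.~Ben-Sasson. Size-space tradeoffs for resolution.
\emph{SIAM J. Comput.} 38, 2009.

\bibitem[BGRS13]{BGRS13} J.~Byrka, F.~Grandoni, T.~Rothvo\ss, and L.~Sanit\`a.
Steiner tree approximation via iterative randomized rounding. \emph{J. ACM} 60,
2013.

\bibitem[BGT24]{BGT24} J.~Byrka, F.~Grandoni, and V.~Traub. The bidirected cut
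relaxation for Steiner tree has integrality gap smaller than 2. \emph{FOCS}, 2024.

\bibitem[BKM09]{BKM09} G.~Borradaile, P.~Klein, and C.~Mathieu. An $O(n\log n)$
approximation scheme for Steiner tree in planar graphs. \emph{ACM Trans.
Algorithms} 5, 2009.

\bibitem[BLPP26]{BLPP26} \'E.~Bonnet, H.~Le, Ma.~Pilipczuk, and Mi.~Pilipczuk.
Coarse balanced separators in fat-minor-free graphs. arXiv:2604.11318, 2026.

\bibitem[Car04]{Car04} R.~Carr. Separation algorithms for classes of STSP
inequalities arising from a new STSP relaxation. \emph{Math. Oper. Res.} 29, 2004.

\bibitem[CC08]{CC08} M.~Chleb\'ik and J.~Chleb\'ikov\'a. The Steiner tree problem on
graphs: inapproximability results. \emph{Theoret. Comput. Sci.} 406, 2008.

\bibitem[CLPP23]{CLPP23} V.~Cohen-Addad, H.~Le, Ma.~Pilipczuk, and Mi.~Pilipczuk.
Planar and minor-free metrics embed into metrics of polylogarithmic treewidth with
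expected multiplicative distortion arbitrarily close to 1. \emph{FOCS}, 2023.

\bibitem[Coh22]{Coh22} V.~Cohen-Addad. Bypassing the surface embedding:
approximation schemes for network design in minor-free metrics. \emph{STOC}, 2022.

\bibitem[CV02]{CV02} R.~Carr and S.~Vempala. Randomized metarounding. \emph{Random
Structures Algorithms} 20, 2002.

\bibitem[DW71]{DW71} S.~Dreyfus and R.~Wagner. The Steiner problem in graphs.
\emph{Networks} 1, 1971.

\bibitem[FV20]{FV20} B.~Filipecki and M.~Van Vyve. Stronger path-based extended
formulation for the Steiner tree problem. \emph{Networks} 75, 2020.

\bibitem[GM93]{GM93} M.~Goemans and Y.-S.~Myung. A catalog of Steiner tree
formulations. \emph{Networks} 23, 1993.

\bibitem[GORZ12]{GORZ12} M.~Goemans, N.~Olver, T.~Rothvo\ss, and R.~Zenklusen.
Matroids and integrality gaps for hypergraphic Steiner tree relaxations.
\emph{STOC}, 2012.

\bibitem[GW95]{GW95} M.~Goemans and D.~Williamson. A general approximation
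technique for constrained forest problems. \emph{SIAM J. Comput.} 24, 1995.

\bibitem[Le26]{Le26} H.~Le. Planar graphs embed into graphs with treewidth
$O(\log n/\epsilon)$. arXiv:2611.31072, 2026.

\bibitem[LS11]{LS11} R.~Lavi and C.~Swamy. Truthful and near-optimal mechanism
design via linear programming. \emph{J. ACM} 58, 2011.

\bibitem[LT80]{LT80} R.~Lipton and R.~Tarjan. Applications of a planar separator
theorem. \emph{SIAM J. Comput.} 9, 1980.

\bibitem[PRS94]{PRS94} S.~Plotkin, S.~Rao, and W.~Smith. Shallow excluded minors
and improved graph decompositions. \emph{SODA}, 1994.

\bibitem[PT26]{PT26} P.~Paschmanns and V.~Traub. The bidirected cut relaxation for
Steiner tree: better integrality gap bounds and the limits of moat growing.
arXiv:2602.19879, 2026.

\end{thebibliography}
\end{document}
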